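\documentclass[a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\def\a{{\mathfrak a}}
\def\AA{{\mathfrak A}}
\def\k{{\mathfrak k}}
\def\KK{{\mathfrak K}}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\eps}{\varepsilon}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\II}{\mathrm{II}}
\newcommand{\Ric}{\mathrm{Ric}}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title{Gaussian Volume Functional, Straight Segments,\\
and the Curvature of Lipschitz Gluings}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

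\begin{abstract}
We give a short proof of the theorem of Flaim, Hupp and Sturm that computes the
initial slope of the Gaussian double integral on a Lipschitz gluing of two smooth
Riemannian manifolds.

We replace geodesics by straight coordinate segments. The mean curvature term then
comes from a one-dimensional Gaussian integral.

The argument also gives the profile of the Gaussian volume functional near the
interface, and the weak convergence of the associated curvature measures.
\end{abstract}

\setcounter{tocdepth}{2}
\tableofcontents

\section{Introduction}

The scalar curvature of a smooth Riemannian manifold can be read off from the volume
of small balls \cite{Gray}. This makes volume asymptotics a natural source of weak
notions of curvature, such as the \emph{mm-curvature} of \cite{KLP}. Flaim, Hupp and
Sturm \cite{FHS} introduced a Gaussian version and used it to single out Ricci flows
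among super Ricci flows. On an $n$-dimensional space of finite measure they consider
\[
\a_s(x):=(12\pi s)^{-n/2}\int e^{-\frac{d^2(x,y)}{12s}}\,m(dy),
\qquad \AA_s:=\int\a_s\,dm,
\]
and define the \emph{curvature functional} $\KK$ as the negative slope of $\AA_s$ at
$s=0$. On a smooth closed manifold, $\KK$ is the total scalar curvature.

Their central computation for singular spaces concerns the gluing $\hat M$ of two
smooth compact manifolds along isometric boundaries $\Sigma$. By
\cite[Thm.~3.14]{FHS},
\[
\widehat\KK=\int_{\hat M\setminus\Sigma}R\,dm+2(n-1)\int_\Sigma(H_1+H_2)\,d\sigma,
\]
where $H_1,H_2$ are the mean curvatures of the two boundaries. The same value arises
from smoothing the metric \cite{Miao} and from distributional scalar curvature
\cite{LL}. The proof in \cite[App.~A]{FHS} expands the Laplacian of $d^2$ across
$\Sigma$. It needs jump conditions for Jacobi fields and a change of variables on
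the space of crossing geodesics. It also needs a long analysis of almost tangential
geodesics, which may branch, cross repeatedly, or have nearby conjugate points.

We prove the formula without studying any geodesic that meets $\Sigma$. The idea is
to count orders. The interface is felt only in a layer of width about $\sqrt s$, so
an error $O(s)$ in $\a_s$ inside this layer is invisible in $\widehat\KK$. It is
therefore enough to know $\a_s$ to \emph{first} order in the variation of the
metric. Section~\ref{sec:local} contains this local computation, and
Section~\ref{sec:gluing} applies it. There are three steps.
\begin{itemize}
\item For a Lipschitz metric, $d^2$ equals the energy of the straight coordinate
segment up to an error $O(d^4)$, in every direction. See Lemma~\ref{lem:segment}.
\item Up to a $C^{1,1}$ tensor, the glued metric is $-|t|B$, where $t$ is the signed
distance to $\Sigma$ and $B$ is the sum of the second fundamental forms. At first
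order the $C^{1,1}$ part drops out by parity. What remains is
\[
\frac{1-\a_s}{s}=2\,(\tr B)\,\psi_s(t)+O(1)
\]
for an explicit approximate identity $\psi_s$. See Proposition~\ref{prop:corner}.
\item Off $\Sigma$, the bounded remainder tends to $R$. Dominated convergence gives
the formula, see Theorem~\ref{thm:gluing}.
\end{itemize}

Linearizing a volume by comparing geodesics with segments is not a new idea. The
closest work is that of Wang and Wang \cite[Lem.~2.1]{WW}, who use the geodesic
equation to obtain such an expansion, with quadratic remainder, for balls of $C^1$
metrics. They deduce volume inequalities from distributional curvature bounds; see
also \cite[Lem.~3.7]{Hu} for a related expansion. The glued metric is $C^1$ only if
$B=0$, and our Lemma~\ref{lem:segment} is a Lipschitz version of their distance
estimate, proved directly from the energy. Related assertions for Lipschitz and
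piecewise smooth metrics, without the value of the interface term, are stated
without proof in \cite[Ex.~1.12, 1.16]{KLP}. Expressing the jump of the normal
derivative of the metric through second fundamental forms is classical
\cite{Israel,Miao}. What we add is the evaluation of the linearization at such a
jump, and the observation that this suffices for the theorem. Beyond textbook
Riemannian geometry, the only result we use is the expansion \eqref{eq:normal} of a
smooth volume element.

\section{The Gaussian volume functional of a Lipschitz metric}\label{sec:local}

\subsection{The Gaussian volume functional and scalar curvature}

Let $M$ be a closed manifold of dimension $n\ge2$ with a Lipschitz Riemannian metric
$g$, volume measure $m$ and length distance $d$. By Cauchy--Schwarz and
reparametrization at constant speed, $d^2(x,y)$ is the infimum of the energy
\[
\mathcal E(\gamma):=\int_0^1g_\gamma(\dot\gamma,\dot\gamma)\,d\tau
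\]
over Lipschitz curves $\gamma:[0,1]\to M$ from $x$ to $y$.

\begin{definition}[\cite{FHS}]
With $\a_s$ and $\AA_s$ as in the introduction, let $\a_0$ and $\AA_0$ be their
limits as $s\searrow0$, and put
\[
\k(x):=\liminf_{s\searrow0}\frac{\a_0(x)-\a_s(x)}s,\qquad
\KK:=\liminf_{s\searrow0}\frac{\AA_0-\AA_s}s.
\]
\end{definition}

From now on $0<s\le1$, and $V=(V_1,\dots,V_n)$ is a random vector with density
$(12\pi s)^{-n/2}e^{-|v|^2/12s}$. Its entries are independent centred Gaussians of
variance $6s$. We use two elementary estimates. By scaling,
\begin{equation}\label{eq:moments}
(12\pi s)^{-n/2}\int_{\R^n}|v|^j\,e^{-|v|^2/24s}\,dv=O(s^{j/2}).
\end{equation}
Moreover, \emph{tails are negligible}: for fixed $c>0$, the part of
\eqref{eq:moments} with $|v|\ge c$ and the part of $\a_s(x)$ with $d(x,y)\ge c$ are
exponentially small in $1/s$.

We first recall the smooth case \cite[Thm.~2.7]{FHS}, which we need only pointwise.

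\begin{lemma}\label{lem:smooth}
If $g$ is smooth near $x$, then $(1-\a_s(x))/s\to R(x)$ as $s\searrow0$.
\end{lemma}

\begin{proof}
In normal coordinates on a small ball around $x$ we have $d(x,v)=|v|$ and, see
\cite{Gray},
\begin{equation}\label{eq:normal}
\sqrt{\det g_v}=1-\tfrac16\Ric_x(v,v)+O(|v|^3).
\end{equation}
Discarding tails gives
$\a_s(x)=1-\frac16\E[\Ric_x(V,V)]+O(s^{3/2})=1-sR(x)+O(s^{3/2})$.
\end{proof}

\subsection{Distance and straight segments}

We write $|\cdot|$ for the Euclidean norm and $\|\cdot\|$ for the operator norm.

\begin{definition}
Let $r,L>0$ with $Lr\le\frac12$. An \emph{$(r,L)$-chart at $x$} is a closed
coordinate ball $\{|v|\le r\}$, with $x$ at the origin, on which
\[
g_0=\Id,\qquad \|g_v-g_{w}\|\le L|v-w|.
\]
\end{definition}

In such a chart $\frac12\Id\le g\le\frac32\Id$. Hence a curve from $x$ has length at
least $\varrho/\sqrt2$ when it first reaches the sphere $\{|v|=\varrho\}$, for any
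$\varrho\le r$. With $U:=\{|v|\le r/2\}$, it follows that
\begin{equation}\label{eq:lower}
d^2(x,v)\ge|v|^2/2\quad\text{for }v\in U,\qquad
d^2(x,y)\ge r^2/8\quad\text{for }y\in M\setminus U.
\end{equation}

\begin{lemma}\label{lem:segment}
In an $(r,L)$-chart at $x$, every $v\in U$ satisfies
\[
0\le\int_0^1g_{\tau v}(v,v)\,d\tau-d^2(x,v)\le13L^2|v|^4.
\]
\end{lemma}

\begin{proof}
The integral is the energy of the segment $c(\tau)=\tau v$, which gives the first
inequality. For the second, let $\gamma$ be any Lipschitz curve from $x$ to $v$ with
$\mathcal E(\gamma)\le\mathcal E(c)\le\frac32|v|^2$. Its length is at most
$\sqrt{3/8}\,r<r/\sqrt2$, so it stays in the chart, and
$\int_0^1|\dot\gamma|^2\le3|v|^2$.

Write $\gamma=c+w$ and $\delta^2:=\int_0^1|\dot w|^2$. Since $w(0)=w(1)=0$, we have
$|w|\le\delta$ and $\int_0^1\langle v,\dot w\rangle=0$. Replacing $g_\gamma$ by
$g_c$ and expanding $\dot\gamma=v+\dot w$, we get
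\begin{align*}
\mathcal E(\gamma)
&\ge\int_0^1g_c(\dot\gamma,\dot\gamma)-3L\delta|v|^2\\
&=\mathcal E(c)+2\int_0^1(g_c-\Id)(v,\dot w)+\int_0^1g_c(\dot w,\dot w)
  -3L\delta|v|^2\\
&\ge\mathcal E(c)-5L\delta|v|^2+\tfrac12\delta^2
\ \ge\ \mathcal E(c)-\tfrac{25}2L^2|v|^4.
\end{align*}
Now take the infimum over $\gamma$.
\end{proof}

\subsection{Metrics with a corner}

For $t\in\R$ define
\[
\psi_s(t):=\frac1{8s}\,\E\left[\frac{(V_n^2-t^2)_+}{|V_n|}\right].
\]
Using $\int_\R(u^2-t^2)_+\,dt=\frac43|u|^3$ and $\E[V_n^2]=6s$, and bounding the
expectation by $\E[|V_n|\mathbf 1_{\{|V_n|>|t|\}}]=\sqrt{12s/\pi}\,e^{-t^2/12s}$,
we find
\begin{equation}\label{eq:psi}
\int_\R\psi_s(t)\,dt=1,\qquad
0\le\psi_s(t)\le\sqrt{\frac3{16\pi s}}\;e^{-t^2/12s}.
\end{equation}
Thus $\psi_s$ is an approximate identity as $s\searrow0$.

\begin{proposition}\label{prop:corner}
Let $t\in\R$ and put $k(u):=|t+u|-|t|$. Assume that in an $(r,L)$-chart at $x$
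\begin{equation}\label{eq:corner}
\big\|g_v-\Id-\ell(v)+k(v_n)B\big\|\le L|v|^2,
\end{equation}
where $\ell$ is a linear map into the symmetric matrices, and $B$ is a symmetric
matrix with $\|B\|\le L$ whose last row and column vanish. Then
\[
\a_s(x)=1-2s\,(\tr B)\,\psi_s(t)+O(s),
\]
with an implicit constant depending only on $n$, $r$, $L$ and $m(M)$.
\end{proposition}

\begin{proof}
1) We linearize the integrand. For $v\in U$ put
\[
h_v:=g_v-\Id=O(|v|),\qquad q(v):=\int_0^1h_{\tau v}(v,v)\,d\tau=O(|v|^3).
\]
Then $\sqrt{\det g_v}=1+\frac12\tr h_v+O(|v|^2)$, and Lemma~\ref{lem:segment} gives
$d^2(x,v)=|v|^2+q(v)+O(|v|^4)$. Apply Taylor's inequality
\[
\big|e^{-\alpha}-e^{-\beta}(1+\beta-\alpha)\big|
\le(\alpha-\beta)^2e^{-\min(\alpha,\beta)}
\]
to $\alpha=d^2(x,v)/12s$ and $\beta=|v|^2/12s$. Both are at least $|v|^2/24s$ by
\eqref{eq:lower}, so
\begin{align*}
e^{-\frac{d^2(x,v)}{12s}}\sqrt{\det g_v}
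&=e^{-\frac{|v|^2}{12s}}\Big[1+\frac12\tr h_v-\frac{q(v)}{12s}\Big]\\
&\qquad+O\Big(|v|^2+\frac{|v|^4}s+\frac{|v|^6}{s^2}\Big)\,e^{-\frac{|v|^2}{24s}}.
\end{align*}
By \eqref{eq:moments} the error contributes $O(s)$ to $\a_s(x)$, and by
\eqref{eq:lower} the set $M\setminus U$ is a tail. Hence
\begin{equation}\label{eq:linear}
\a_s(x)=\E\Big[\mathbf 1_U(V)\Big(1+\frac12\tr h_V-\frac{q(V)}{12s}\Big)\Big]+O(s).
\end{equation}

2) The expression $\frac12\tr h_v-q(v)/12s$ is linear in $h$, and we insert
$h_v=\ell(v)-k(v_n)B+O(|v|^2)$. The last term contributes $O(|v|^2+|v|^4/s)$, which
has expectation $O(s)$. The term $\ell$ contributes an odd function of $v$, which
has zero integral over the ball $U$. The remaining terms are defined on all of
$\R^n$, and since $|k(u)|\le|u|$ we may drop $\mathbf 1_U$ at the cost of a tail.
Therefore
\[
\a_s(x)=1-\frac12\,\E\Big[k(V_n)\tr B
-\frac{B(V,V)}{6s}\int_0^1k(\tau V_n)\,d\tau\Big]+O(s).
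\]
The variable $B(V,V)$ involves only $V_1,\dots,V_{n-1}$. It is thus independent of
$V_n$, and its mean is $6s\tr B$. This leaves
\[
\a_s(x)=1-\frac{\tr B}2\,\E\Big[k(V_n)-\int_0^1k(\tau V_n)\,d\tau\Big]+O(s).
\]
As $V_n$ is symmetric, we may replace $k$ by its even part, which is
$u\mapsto(|u|-|t|)_+$. For $u\ne0$,
\[
(|u|-|t|)_+-\int_0^1(\tau|u|-|t|)_+\,d\tau=\frac{(u^2-t^2)_+}{2|u|}.
\]
So the last expectation equals $4s\,\psi_s(t)$, as required.
\end{proof}

\section{Lipschitz gluing of manifolds}\label{sec:gluing}

\subsection{The curvature functional of a gluing}

Let $(M_1,g_1)$ and $(M_2,g_2)$ be smooth compact $n$-dimensional Riemannian
manifolds whose boundaries are identified by an isometry. Denote the common boundary
by $\Sigma$, its volume measure by $\sigma$, and the glued space by
$(\hat M,\hat g)$. Let $\II_i$ be the second fundamental form of $\Sigma$ in $M_i$
for the outward unit normal, and put $H_i:=\frac1{n-1}\tr\II_i$. The sign is such
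that $H=1$ for the Euclidean unit ball.

The first assertion below is \cite[Thm.~3.14]{FHS}. The second shows that the
curvature also exists as a measure, in the sense of \cite[Rmk.~2.4]{FHS}.

\begin{theorem}\label{thm:gluing}
(i) For every such gluing,
\[
\widehat\KK=\int_{\hat M\setminus\Sigma}R\,dm+2(n-1)\int_\Sigma(H_1+H_2)\,d\sigma,
\]
and the lower limit defining $\widehat\KK$ is a limit. In contrast,
$\int_{\hat M}\hat\k\,dm=\int_{\hat M\setminus\Sigma}R\,dm$.

(ii) More generally, for every $\varphi\in C(\hat M)$,
\[
\lim_{s\searrow0}\int_{\hat M}\varphi\,\frac{\a_0-\a_s}s\,dm
=\int_{\hat M\setminus\Sigma}\varphi R\,dm
+2(n-1)\int_\Sigma\varphi\,(H_1+H_2)\,d\sigma.
\]
\end{theorem}

\begin{proof}
\textbf{The metric near the interface.}
For small $\eps>0$, the normal exponential maps of the two boundaries identify a
neighbourhood of $\Sigma$ with $\Sigma\times[-2\eps,2\eps]$, where $t\le0$ in $M_1$
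and $t\ge0$ in $M_2$. We give $\hat M$ the smooth structure defined by this collar.
There $\hat g=\bar g_t+dt^2$, where the metrics $\bar g_t$ on $\Sigma$ are
continuous in $t$ and smooth up to $t=0$ from either side, with
\[
\partial_t\bar g_t\big|_{t=0^-}=2\,\II_1,\qquad
\partial_t\bar g_t\big|_{t=0^+}=-2\,\II_2.
\]
Pull back $B:=\II_1+\II_2$ to the collar by the projection onto $\Sigma$, so that
$B(\partial_t,\cdot)=0$, and set
\[
G:=\hat g+|t|\,B.
\]
Both one-sided $t$-derivatives of $G$ at $t=0$ equal $\II_1-\II_2$. Thus $G$ is
$C^1$ and smooth up to $\Sigma$ from either side, and hence it is $C^{1,1}$. In
particular $\hat g$ is Lipschitz.

Let $N:=\Sigma\times[-\eps,\eps]$. On $N$ the function $b:=\tr_{\hat g}B$ is
continuous, and $b=(n-1)(H_1+H_2)$ on $\Sigma$.

\medskip\noindent
\textbf{A uniform expansion.}
Fix a finite atlas of $\Sigma$, and let $x=(z,t)\in N$. Take a product chart of the
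collar and translate $x$ to the origin. Then change the first $n-1$ coordinates
linearly so that $\hat g_0=\Id$. By compactness, the charts can be chosen with
radius bounded below and with $C^{1,1}$ norms of $G$ and $B$ bounded above,
independently of $x$. The point $v$ has collar parameter $t+v_n$. With
$k(u)=|t+u|-|t|$ we therefore have
\[
\hat g_v=G_v-|t+v_n|\,B_v=\big(G_v-|t|\,B_v\big)-k(v_n)\,B_v.
\]
The bracket is $C^{1,1}$ in $v$ and equals $\Id$ at $v=0$, so it is
$\Id+\ell(v)+O(|v|^2)$ with $\ell$ linear. Also
$k(v_n)B_v=k(v_n)B_0+O(|v|^2)$. Choosing first $L$ large and then $r$ small, both
independent of $x$, we obtain an $(r,L)$-chart in which \eqref{eq:corner} holds with
the matrix $B_0$. Its trace is $b(x)$.

The points outside $N$ lie in a compact subset of $\hat M\setminus\Sigma$, where
$\hat g$ is smooth. They admit charts with uniform constants in which
\eqref{eq:corner} holds with the zero matrix in place of $B$.

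Proposition~\ref{prop:corner} now gives a constant $C$ such that
\begin{equation}\label{eq:layer}
\frac{1-\a_s(x)}s=2\,\mathbf 1_N(x)\,b(x)\,\psi_s(t)+f_s(x),\qquad|f_s(x)|\le C,
\end{equation}
for all $x\in\hat M$ and $s\in(0,1]$. By \eqref{eq:psi} it follows that
$\a_s=1+O(\sqrt s)$ uniformly, so $\a_0\equiv1$ and $\AA_0=m(\hat M)$.

\medskip\noindent
\textbf{The limit $s\to0$.}
For $t\ne0$ we have $\psi_s(t)\to0$. Hence Lemma~\ref{lem:smooth} shows that
$f_s\to R$ pointwise on $\hat M\setminus\Sigma$. Since $m(\Sigma)=0$, dominated
convergence yields
\[
\int_{\hat M}\varphi f_s\,dm\longrightarrow\int_{\hat M\setminus\Sigma}\varphi R\,dm.
\]
For the other term, let $\sigma_t$ be the volume measure of $\bar g_t$. The function
$F(t):=\int_\Sigma(\varphi b)(z,t)\,d\sigma_t(z)$ is continuous on $[-\eps,\eps]$,
so by \eqref{eq:psi}
\[
\int_N\varphi\,b\,\psi_s(t)\,dm=\int_{-\eps}^\eps F(t)\,\psi_s(t)\,dt
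\longrightarrow F(0)=(n-1)\int_\Sigma\varphi\,(H_1+H_2)\,d\sigma.
\]
Together with \eqref{eq:layer} this proves (ii), and $\varphi\equiv1$ gives the
formula for $\widehat\KK$. Finally, Lemma~\ref{lem:smooth} says that $\hat\k=R$
outside the null set $\Sigma$, which completes (i).
\end{proof}

\begin{remark}
The upper bound in \eqref{eq:psi} is attained at $t=0$. So for $z\in\Sigma$,
equation \eqref{eq:layer} reads
\[
\a_s(z)=1-(n-1)(H_1+H_2)(z)\sqrt{\frac{3s}{4\pi}}+O(s).
\]
In particular, $\hat\k(z)=+\infty$ where $H_1+H_2>0$, and $\hat\k(z)=-\infty$ where
$H_1+H_2<0$.
\end{remark}

\subsection{Doubling}

Taking $M_1=M_2$ in Theorem~\ref{thm:gluing} recovers \cite[Thm.~3.8]{FHS}.

\begin{corollary}
The double of a smooth compact Riemannian manifold $M$ with boundary satisfies
\[
\widehat\KK=2\int_MR\,dm+4(n-1)\int_{\partial M}H\,d\sigma.
\]
\end{corollary}

\begin{example}
For the double of the flat unit disc we have $R=0$ and $H=1$. Hence
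$\widehat\KK=8\pi=4\pi\chi(S^2)$, the value given by Gauss--Bonnet for every smooth
metric on the sphere.
\end{example}

\end{document}
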